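\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rmd}{\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\renewcommand{\epsilon}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title{Shear-induced chaos for a stochastically driven limit cycle\\ with arbitrary phase coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a limit cycle on the cylinder with linear shear, driven by white noise through any smooth nonconstant function of the phase, passes from a negative to a positive top Lyapunov exponent as the noise grows. This includes the sinusoidal model of Lin and Young and removes the hypothesis on the coupling in a theorem of Engel, Lamb and Rasmussen. The transition is unique for weak dissipation. For strong dissipation, the exponent can change sign arbitrarily many times. We also find its exact large-noise asymptotics, and we determine the analytic couplings for which the critical noise scales like the power $3/2$ of the dissipation.

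\bigskip
\noindent\textit{Key words}. Averaging, Fisher information, Lyapunov exponent, shear-induced chaos, stochastic bifurcation

\noindent\textit{Mathematics Subject Classification (2020)}. 37H15, 37H20, 37D45, 60H10.
\end{abstract}

\section{Introduction}

The subject of this paper is the stochastic differential equation
\begin{equation}\label{model}
\rmd y=-\alpha y\,\rmd t+\sigma\sum_{i=1}^m f_i(\vartheta)\circ\rmd W^i_t,\qquad
\rmd\vartheta=(1+by)\,\rmd t
\end{equation}
for an amplitude $y\in\R$ and a phase $\vartheta\in\mathbb S^1=\R/\mathbb Z$. Here $\alpha>0$ is the rate of attraction to the cycle $y=0$, $b\neq0$ is the shear, $\sigma>0$ is the noise strength, and $W^1,\dots,W^m$ are independent Brownian motions. The \emph{coupling} $f=(f_1,\dots,f_m):\mathbb S^1\to\R^m$, $m\ge1$, is always assumed to be smooth and nonconstant. We ask for the sign of the top Lyapunov exponent $\lambda_1(\alpha,b,\sigma)$. Constant couplings are excluded because they give $\lambda_1=0$.

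Lin and Young \cite{LY} found numerically that $\lambda_1$ becomes positive for $m=1$ and $f(\vartheta)=\sin2\pi\vartheta$, and they asked for rigorous results; see also \cite{Young}. Engel, Lamb and Rasmussen \cite[Theorem 1.1]{ELR} treated the couplings with
\begin{equation}\label{const}
|f'(\vartheta)|^2=\sum_{i=1}^m f_i'(\vartheta)^2=1\quad\text{for all }\vartheta .
\end{equation}
They proved that $\lambda_1$ then changes sign exactly once, at $\sigma=\alpha^{3/2}/(c_0^{1/2}|b|)$, where $c_0\approx0.2823$. No smooth scalar coupling satisfies \eqref{const}.

Their theorem makes three assertions: a transition exists, it is unique, and it occurs at $|b|\sigma\asymp\alpha^{3/2}$. We examine each of them without \eqref{const}. Put
\[
\kappa=\int_0^1|f'|^2\,\rmd\vartheta,\qquad \gamma_0=\frac{6^{1/3}\sqrt\pi}{2\,\Gamma(1/6)}\approx0.289,
\]
and let $\sigma_-(\alpha,b)=\inf\{\sigma>0:\lambda_1\ge0\}$ and $\sigma_+(\alpha,b)=\sup\{\sigma>0:\lambda_1\le0\}$. A zero of $f$ is called \emph{multiple} if $f'$ vanishes there too, and \emph{simple} otherwise. The first assertion holds for every coupling.

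\begin{theorem}\label{thm1}
For every smooth nonconstant $f$, every $\alpha>0$ and every $b\ne0$, we have
\[
\frac{\alpha^{3/2}}{\sqrt7\,|b|\,\|f'\|_\infty}\le\sigma_-\le\sigma_+<\infty,
\qquad
\lambda_1(\alpha,b,\sigma)\begin{cases}<0&\text{if }0<\sigma<\sigma_-,\\ >0&\text{if }\sigma>\sigma_+.\end{cases}
\]
Moreover,
\begin{equation}\label{asymp}
\frac{\lambda_1(\alpha,b,\sigma)}{(\kappa b^2\sigma^2)^{1/3}}\longrightarrow\gamma_0\qquad\text{as }\ \frac{b^2\sigma^2}{\alpha^3}\to\infty .
\end{equation}
The convergence is uniform for bounded $\alpha$. If $f$ has no multiple zero, it is uniform in all $\alpha>0$.
\end{theorem}

The second assertion is true for weak dissipation and false in general.

\begin{theorem}\label{thm2}
\begin{enumerate}
\item[(i)] For every smooth nonconstant $f$ there is $\alpha_0>0$ such that, for $\alpha\le\alpha_0$ and $b\neq0$, the function $\sigma\mapsto\lambda_1$ has exactly one zero $\sigma_0=\sigma_-=\sigma_+$ in $(0,\infty)$. Its derivative at $\sigma_0$ is positive, and
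\[
\sigma_0(\alpha,b)=\frac{\alpha^{3/2}}{(c_0\kappa)^{1/2}|b|}\,(1+o(1))\qquad\text{as }\alpha\to0 .
\]
\item[(ii)] If $f$ is real analytic, then for all $\alpha>0$ and $b\ne0$ the function $\sigma\mapsto\lambda_1$ is real analytic on $(0,\infty)$ and has finitely many zeros.
\item[(iii)] For every $N\in\mathbb N$ and every sufficiently large $\alpha$, there is a positive trigonometric polynomial $f$ (so $m=1$) such that $\sigma\mapsto\lambda_1$ changes sign at least $N$ times, for every $b\neq0$.
\end{enumerate}
\end{theorem}

The third assertion depends on the zeros of $f$.

\begin{theorem}\label{thm3}
If $f$ has no multiple zero, there is $C_f<\infty$ such that $\sigma_+\le C_f\,\alpha^{3/2}/|b|$ for all $\alpha>0$ and $b\neq0$. If $f$ is real analytic and has a multiple zero, then $|b|\sigma_+/\alpha^{3/2}\to\infty$ as $\alpha\to\infty$.
\end{theorem}

For the model of Lin and Young, these theorems say the following. For every $\alpha>0$, the exponent is negative if $|b|\sigma<\alpha^{3/2}/(2\pi\sqrt7)$ and positive if $|b|\sigma>C\alpha^{3/2}$, with an absolute constant $C$. It has finitely many zeros in between, and exactly one if $\alpha$ is small. We do not prove that the zero is unique for this particular coupling at every $\alpha$.

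Theorem~\ref{thm1} is a white-noise counterpart of the results of Wang and Young \cite{WY} on periodic kicks. In the stochastic setting, work after \cite{ELR} has concentrated on additive noise. Chemnitz and Engel \cite{CE} obtained positive exponents for the Hopf normal form by a limit leading back to the case \eqref{const}. Baxendale proved two-thirds power laws for that system \cite{Bax23} and for a weakly damped nonlinear oscillator \cite{Bax26}, building on \cite{PW,BG}. In \cite{CE,Bax23,Bax26} the stationary law of the one-point motion is explicit. General lower bounds through Fisher information are due to Bedrossian, Blumenthal and Punshon-Smith \cite{BBPS}; see \cite{LLZ} for recent bounds in the volume-preserving and weakly dissipative cases. Several successive noise-induced transitions have been established for a one-dimensional map with computer assistance \cite{CSNG}.

Under \eqref{const}, the law of the linearized flow does not depend on the trajectory, and a formula of Imkeller and Lederer \cite{IL} applies. In general, one expects that $|f'|^2$ can be replaced by its mean $\kappa$ when the phase turns quickly. We carry out this averaging with the scaling of \cite{PW} and test functions in the spirit of \cite{APW,BG}. The main difficulty is to show that the phase does turn quickly. The stationary law is unknown and depends on $\sigma$, and trajectories may linger near the zeros of $f$, where the noise is switched off. We combine a bound on the Fisher information, as in \cite{Bax89,BBPS}, with an escape estimate that is uniform over all noise coefficients.

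Section~\ref{sec2} sets up the Furstenberg--Khasminskii formula and draws two consequences from it. Section~\ref{sec3} contains the estimates on the phase velocity. Theorems~\ref{thm1} and~\ref{thm3} are proved in Section~\ref{sec4}, and Theorem~\ref{thm2} in Section~\ref{sec5}. Section~\ref{sec6} lists some remaining questions.

\section{The top Lyapunov exponent for a general coupling}\label{sec2}

\subsection{Scaling and stationary measures}

In the variables $x=\vartheta$ and $p=1+by$, equation \eqref{model} belongs to the family
\begin{equation}\label{family}
\rmd x=p\,\rmd t,\qquad \rmd p=(\delta-\epsilon p)\,\rmd t+s f(x)\cdot\rmd W_t,\qquad \epsilon,\delta,s>0 .
\end{equation}
The It\^o and Stratonovich forms coincide. We write
\[
a(x)=s^2|f(x)|^2,\qquad q(x)=s^2|f'(x)|^2,\qquad L=p\,\partial_x+(\delta-\epsilon p)\partial_p+\tfrac12a(x)\partial_p^2 .
\]
Equation \eqref{family} generates a smooth random dynamical system, whose stationary law is unique by Lemma~\ref{lem:FK} below. Let $\Lambda(\epsilon,\delta,s)$ be the top Lyapunov exponent given by the Multiplicative Ergodic Theorem \cite{Arnold}. Passing to $(x_{kt},kp_{kt})$ shows that $\Lambda(k\epsilon,k^2\delta,k^{3/2}s)=k\Lambda(\epsilon,\delta,s)$. Since $\lambda_1=\Lambda(\alpha,\alpha,|b|\sigma)$, we get
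\begin{equation}\label{scaling}
\lambda_1=\alpha\,\Lambda(1,\omega,s)=(|b|\sigma)^{2/3}\Lambda(s^{-2/3},\omega s^{-4/3},1),
\qquad\text{where }\ \omega=\frac1\alpha,\quad s=\frac{|b|\sigma}{\alpha^{3/2}} .
\end{equation}

We use two standard facts about a diffusion whose vector fields are smooth with bounded derivatives. Let $\mathcal G$ be its generator and $P_t$ its semigroup.
\begin{enumerate}
\item[(S)] The space $C_c^\infty$ is a core for $\mathcal G$ \cite[Section 8.2]{EK}. Hence a finite signed measure $h$ with $\mathcal G^*h=\tau h$ in distributions satisfies $hP_t=e^{\tau t}h$. If $\tau>0$, it vanishes. If $\tau=0$, its positive and negative parts are stationary.
\item[(U)] Call a point \emph{accessible} if each of its neighbourhoods can be reached from everywhere by a controlled trajectory. Such a point lies in the support of every stationary law. If the Lie algebra of the drift and noise fields has full rank at an accessible point, there is at most one stationary law; see \cite[Chapter 6]{BH}.
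\end{enumerate}
Below, $c$ and $C$ are positive constants that may change from line to line.

\subsection{The projective process}

The linearization of \eqref{family} is
\begin{equation}\label{var}
\rmd v_1=v_2\,\rmd t,\qquad \rmd v_2=-\epsilon v_2\,\rmd t+s\,v_1f'(x)\cdot\rmd W_t .
\end{equation}
Let $\phi\in\R/\pi\mathbb Z$ be the direction of $v$, and put $z=\tan\phi=v_2/v_1$. The field $Z=\cos^2\phi\,\partial_\phi$ equals $\partial_z$. The process $(x,p,\phi)$ has the generator $\cL=X_0+\frac{s^2}2\sum_{i=1}^mX_i^2$, where
\[
X_0=p\,\partial_x+(\delta-\epsilon p)\partial_p+B_\epsilon\partial_\phi,\qquad X_i=f_i\,\partial_p+f_i'Z,\qquad B_\epsilon(\phi)=-\sin^2\phi-\epsilon\sin\phi\cos\phi .
\]
For a number $q\ge0$, define
\[
\cA_{\epsilon,q}=B_\epsilon\partial_\phi+\tfrac q2Z^2,\qquad Q_{\epsilon,q}(\phi)=\sin\phi\cos\phi-\epsilon\sin^2\phi+\tfrac q2\cos^2\phi\cos2\phi .
\]
By It\^o's formula, the drift of $\log|v|$ is $Q_{\epsilon,q(x)}(\phi)$.

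\begin{lemma}\label{lem:FK}
The processes $(x,p)$ and $(x,p,\phi)$ have unique stationary laws $\mu$ and $\nu$. The support of $\mu$ contains the cycle $\{p=\delta/\epsilon\}$. With $\E$ denoting the stationary expectation,
\begin{equation}\label{FK}
\E(p-\delta/\epsilon)^2=\frac{\E a(x)}{2\epsilon},\qquad \Lambda=\E\,Q_{\epsilon,q(x)}(\phi).
\end{equation}
\end{lemma}

\begin{proof}
The identity $L(p-\delta/\epsilon)^2=-2\epsilon(p-\delta/\epsilon)^2+a$ gives existence and the first formula. Since $\int f\cdot f''=-\kappa\neq0$, there are $i$ and $x_0$ with $f_i(x_0)f_i''(x_0)\ne0$. In the coordinates $(x,p,z)$, the $\partial_x$-component of $[X_i,X_0]$ is $f_i$, and
\[
[X_i,[X_i,X_0]]=-2f_i'X_i-2f_if_i''\,\partial_z .
\]
So the Lie algebra has full rank at $(x_0,\delta/\epsilon,0)$.

Without noise, $p\to\delta/\epsilon>0$, the phase rotates, and $z\to0$ unless $z=-\epsilon$. In the exceptional case, a small control applied at a time when $f'(x)\neq0$ moves $z$ off $-\epsilon$. Thus every point $(x,\delta/\epsilon,0)$ is accessible, and (U) applies. Each stationary law of $(x,p)$ lifts to one of $(x,p,\phi)$, because the fibre is compact, so $\mu$ is unique too. As $\nu$ is unique, the second identity is the Furstenberg--Khasminskii formula \cite[Section 6.2]{Arnold}.
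\end{proof}

For constant $q>0$, the operator $\cA_{\epsilon,q}$ is elliptic except at $\phi=\pi/2$, where its drift is $-1$. It therefore has a unique stationary law for every $\epsilon\ge0$. The mean $\bar\Lambda(\epsilon,q)$ of $Q_{\epsilon,q}$ under this law is the top exponent of
\begin{equation}\label{linear}
\rmd v_1=v_2\,\rmd t,\qquad\rmd v_2=-\epsilon v_2\,\rmd t+\sqrt q\,v_1\,\rmd B_t,
\end{equation}
where $B_t$ is a scalar Brownian motion. By \cite{AX}, $\bar\Lambda(0,q)=\gamma_0q^{1/3}$. By \cite[Theorem 3]{IL},
\[
\Psi(q):=\bar\Lambda(1,q)=\frac{\int_0^\infty(u^{1/2}-u^{-1/2})\,e^{-(u^3/6-u/2)/q}\,\rmd u}{2\int_0^\infty u^{-1/2}\,e^{-(u^3/6-u/2)/q}\,\rmd u}.
\]
The proof of \cite[Theorem 1.1]{ELR} shows that the numerator has a strictly negative derivative with respect to $1/q$ and vanishes at $1/q=c_0$. Hence
\begin{equation}\label{Psi}
\Psi<0\ \text{ on }(0,1/c_0),\qquad\Psi>0\ \text{ on }(1/c_0,\infty),\qquad\Psi'(1/c_0)>0 .
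\end{equation}
Laplace's method for $q\to0$ and the substitution $u\mapsto q^{1/3}u$ for $q\to\infty$ give
\begin{equation}\label{Psibound}
|\Psi(q)|\le C\min(q,q^{1/3}).
\end{equation}

\subsection{Weak noise and fast rotation}

\begin{lemma}\label{lem:neg}
Let $\epsilon=1$. With absolute constants,
$\Lambda\le-c\,\E[q\one_{\{q\le1/7\}}]+C\,\E[q\one_{\{q>1/7\}}]$.
\end{lemma}

\begin{proof}
Use the norm given by $N^2=2(v_1+v_2)^2+v_2^2$. The difference $\log N-\log|v|$ is a smooth function of $\phi$, so $\Lambda$ is also the mean of the drift of $\log N$. This drift is
\[
\tilde Q=-\frac{v_2^2}{N^2}+\frac{q\,v_1^2}{2N^4}\Bigl(9v_2^2-2(v_1+3v_2)^2\Bigr)\le Cq .
\]
We have $3N^2=(2v_1+3v_2)^2+2v_1^2\ge2v_1^2$. For $q\le1/7$ it follows that
\[
\tilde Q\le-\Bigl(1-\frac{27}4q\Bigr)\frac{v_2^2}{N^2}-q\frac{v_1^2(v_1+3v_2)^2}{N^4}
\le-q\Bigl(\frac{v_2^2}{4N^2}+\frac{v_1^2(v_1+3v_2)^2}{N^4}\Bigr).
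\]
The last bracket is a positive continuous function of $\phi$.
\end{proof}

\begin{lemma}\label{lem:avg}
Consider parameters $(\epsilon_n,\delta_n,s_n)$ with $\epsilon_n\to\epsilon\ge0$ and $s_n\to s>0$. If $p^2/(1+\delta_n)\to\infty$ in probability under the stationary laws, then $\Lambda(\epsilon_n,\delta_n,s_n)\to\bar\Lambda(\epsilon,s^2\kappa)$.
\end{lemma}

\begin{proof}
Let $J$ be a periodic primitive of $|f'|^2-\kappa$, and put $r^2=1+\delta_n+p^2$. For smooth $H(\phi)$,
\[
\cL\bigl(J(x)H(\phi)\,p/r^2\bigr)=(|f'|^2-\kappa)H+O\bigl(\sqrt{1+\delta_n}/r\bigr)
\]
uniformly in $n$. The left side has mean zero, so $\E[(|f'|^2-\kappa)H]\to0$. For smooth $U(\phi)$ we also have $\E[\cA_{\epsilon_n,q(x)}U]=0$. Taking $H=Z^2U$, we see that every limit point of the laws of $\phi$ annihilates $\cA_{\epsilon,s^2\kappa}U$. By (S), these laws converge to the stationary law of $\cA_{\epsilon,s^2\kappa}$. Now take $H=\cos^2\phi\cos2\phi$ and use \eqref{FK}.
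\end{proof}

\section{The phase velocity under strong noise}\label{sec3}

To verify the hypothesis of Lemma~\ref{lem:avg}, we study
\begin{equation}\label{reg}
\rmd x=p\,\rmd t,\qquad\rmd p=(\delta-\epsilon p)\,\rmd t+\sqrt{a(x)}\,\rmd B_t
\end{equation}
for an arbitrary smooth, periodic and \emph{strictly positive} function $a$. We still call the generator $L$. For $\epsilon>0$, this equation has a stationary law with finite second moment. It has a smooth density $\rho$ by H\"ormander's theorem \cite{Hor}. If $a=s^2|f|^2+\eta$ and $\eta\downarrow0$, these laws converge weakly to $\mu$, by tightness, (S) and Lemma~\ref{lem:FK}.

\subsection{Fisher information and simple zeros}

Let $\beta$ be smooth and convex, with $\beta=0$ near $0$ and $\beta''$ compactly supported. From $L^*\rho=0$ we get
\begin{equation}\label{renorm}
L^*\beta(\rho)=\tfrac12a\,\beta''(\rho)(\partial_p\rho)^2-\epsilon\bigl(\rho\beta'(\rho)-\beta(\rho)\bigr).
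\end{equation}

\begin{lemma}\label{lem:fisher}
We have $\int_0^1\sqrt{a(x)}\,\sup_p\rho(x,p)\,\rmd x\le\sqrt{\epsilon/2}$.
\end{lemma}

\begin{proof}
Integrate \eqref{renorm} against $\chi(p/R)$, where $\chi$ is a smooth cutoff equal to $1$ on $[-1,1]$. The functions $L\chi(p/R)$ are bounded uniformly in $R\geq1$ and supported in $\{|p|\ge R\}$. So the left side tends to $0$ as $R\to\infty$. Now let $\beta''(r)$ increase to $1/r$. Since $\rho\beta'(\rho)-\beta(\rho)=\int_0^\rho r\beta''(r)\,\rmd r\le\rho$, we obtain $\int a(\partial_p\rho)^2/\rho\le2\epsilon$. The Cauchy--Schwarz inequality gives $\int\sqrt a\,|\partial_p\rho|\le\sqrt{2\epsilon}$. Finally, $\sup_p\rho\le\frac12\int|\partial_p\rho|\,\rmd p$ for almost every $x$.
\end{proof}

\begin{proposition}\label{prop:simple}
Suppose that $f$ has no multiple zero, and let $s=1$ in \eqref{family}. Then $\E(1+p^2)^{-1}\to0$ as $\epsilon\to0$, uniformly in $\delta\in(0,1]$.
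\end{proposition}

\begin{proof}
Here $a=|f|^2$, so $|a'|\le C\sqrt a$. Put $r^2=a+\delta^2+p^2$ and $w=(1+p^2)^{-1}$. We have $\int a\,r^{-2}\,\rmd p\le\pi\sqrt a$. Applying Lemma~\ref{lem:fisher} to $a+\eta$ and letting $\eta\downarrow0$, we find $\E[a/r^2]\le\pi\sqrt{\epsilon}$. Direct differentiation gives, uniformly in $\epsilon,\delta\le1$,
\[
L\Bigl(\frac pr\Bigr)=\frac{\delta^3}{r^3}+O\Bigl(\epsilon+\frac{\sqrt a}r\Bigr),\qquad
L\Bigl(\frac{a'pw}{r^2}\Bigr)=a''w\,\frac{p^2}{r^2}+O\Bigl(\frac{\sqrt a}r\Bigr).
\]
Both left sides have mean zero. The first identity shows that $\delta/r\to0$ in probability, and hence $p^2/r^2\to1$. The second then gives $\E[a''w]\to0$. Also $\E[aw]\le C\,\E[a/r^2]\to0$. At a zero of $f$ we have $a''=2|f'|^2>0$, so $a''+Ca\ge c$ on the circle for suitable constants. Thus $\E w\to0$.
\end{proof}

\subsection{Escape from an interval}

For an arbitrary zero set we need to know that no noise coefficient can confine the phase. In this subsection, \eqref{reg} is considered on $\R^2$ from a deterministic initial point, and $\epsilon,\delta$ may have either sign. No constant depends on $a$.

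\begin{lemma}\label{lem:A}
If $|\epsilon|,|\delta|\le1/T$, then for every initial point and every nonnegative $\psi\in C_c^\infty(\R)$,
\[
\E\int_0^T\psi(x_t)\one_{\{|p_t|\ge1/2\}}\,\rmd t\le C\int\psi\,\rmd x,
\]
with an absolute constant $C$.
\end{lemma}

\begin{proof}
Let $K=p\,\partial_u+\frac12\partial_p^2$. Up to a constant factor, Kolmogorov's fundamental solution is
\[
\Theta(u,p)=\int_0^\infty t^{-2}\exp\Bigl(-\frac{2p^2}t-\frac{6pu}{t^2}-\frac{6u^2}{t^3}\Bigr)\rmd t .
\]
Off the origin, it is smooth and positive and satisfies $K\Theta=0$. Moreover, $\Theta(k^3u,kp)=k^{-2}\Theta(u,p)$ and $\Theta(0,p)=1/(2p^2)$. So there is $c_1>0$ such that $\Theta\le p^{-2}$ and $|\partial_p\Theta|\ge\frac12|p|^{-3}$ on
\[
\Omega=\{|u|\le c_1|p|^3,\ |p|\ge1/4\}.
\]
Let $\ell$ be smooth and concave on $(0,\infty)$, equal to $\sqrt r$ for $r\le16$ and constant for large $r$. Then $V_0=\ell(\Theta)$ is smooth on $\R^2$ and $KV_0=\frac12\ell''(\Theta)(\partial_p\Theta)^2\le0$. On $\Omega$ we have $KV_0\le-|p|^{-3}/32$.

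Take a smooth $\chi_1\ge0$ that vanishes for $|p|\le1/4$ and equals $1$ for $|p|\ge1/2$. Take $\chi_2\in C_c^\infty(-c_1,c_1)$ with $\chi_2(0)=1$. The function $V_1=p^{-1}\chi_1(p)\chi_2(u/p^3)$ satisfies $|KV_1|\le C|p|^{-3}\one_\Omega$. For large $C_1$, the function $V=C_1V_0-\frac12\operatorname{sign}(u)V_1$ therefore satisfies
\[
KV\le-\chi_1(p)\,\delta_0(u)
\]
in distributions, where $\delta_0$ is the Dirac mass. By homogeneity, $|V|+(1+|p|)|\partial_pV|\le C$.

Now let $u(x)=\int_0^xa$ and
\[
\Phi(x,p)=\int V\bigl(u(x)-u(x'),p\bigr)\psi(x')\,\rmd x' .
\]
In the variable $u$, this is the convolution of $V$ with $\psi/a$, so $\Phi$ is smooth. As $p\,\partial_x+\frac12a\,\partial_p^2=aK$, we obtain
\[
|\Phi|\le C\int\psi,\qquad L\Phi\le-\psi(x)\chi_1(p)+\frac CT\int\psi .
\]
It\^o's formula finishes the proof.
\end{proof}

The time spent at low speed is controlled by applying the same lemma to the reversed motion.

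\begin{lemma}\label{lem:B}
There are absolute constants $T_0\ge1$ and $c\in(0,1)$ with the following property. If $T\ge T_0$, $|\epsilon|,|\delta|\le1/T$, $|p_0|=1$, and $I$ is a closed interval of length $1$, then $\E\int_0^T\one_{\{x_t\notin I\}}\,\rmd t\ge cT$.
\end{lemma}

\begin{proof}
By translation and reflection, assume $(x_0,p_0)=(0,1)$. Put $\eta=1/100$, and let $\bar x$ be the largest number in $(0,\eta T]$ with $\int_0^{\bar x}a\le\eta$. Let $\tau$ be the first time at which $x_t=\bar x$ or $|p_t-1|=1/2$, and let $G=\{x_\tau=\bar x\}$. Then $\tau\le2\eta T$. Up to time $\tau$, the drift changes $p$ by at most $5\eta$, and the quadratic variation of $p$ is at most $2\eta$. Chebyshev's inequality gives $\mathbb P(G)\ge1/2$.

If $\bar x=\eta T$, then on $G$ we have $\tau\ge2\eta T/3$, and the time spent in $I$ before $\tau$ is at most $2$. This proves the claim in that case. Assume from now on that $\int_0^{\bar x}a=\eta$.

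We first show that
\begin{equation}\label{density}
\mathbb P(G,\ p_\tau\in\rmd p)\le C\,\rmd p .
\end{equation}
Before $\tau$ we can use $x$ as time. Then $w=\frac23p^{3/2}$ solves
\[
\rmd w=\sqrt{a(x)}\,\rmd\tilde B_x+g(x,w)\,\rmd x,\qquad g=p^{-1/2}(\delta-\epsilon p)+\tfrac14a(x)p^{-3/2},
\]
for a Brownian motion $\tilde B$. Extend $g$ smoothly from $p\in[\frac12,\frac32]$ to all $w\in\R$ so that $|\partial_wg|\le C(a(x)+1/T)$. The integral of this bound over $[0,\bar x]$ is at most $C$. On $[0,\bar x]$, write $\tilde B_x=\tilde B^\perp_x+\xi\int_0^x\sqrt{a/\eta}$, where $\xi$ is standard normal and independent of $\tilde B^\perp$. The solution of the extended equation satisfies
\[
\frac{\partial w_{\bar x}}{\partial\xi}=\int_0^{\bar x}\exp\Bigl(\int_x^{\bar x}\partial_wg\Bigr)\frac{a(x)}{\sqrt\eta}\,\rmd x\ge c .
\]
Conditioning on $\tilde B^\perp$ shows that $w_{\bar x}$ has a density bounded by an absolute constant. This gives \eqref{density}.

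Next, $L^*=\hat L+\epsilon$, where $\hat L$ is $L$ with the drift reversed. After the substitution $p\mapsto-p$, it is the generator of \eqref{reg} with $\epsilon$ replaced by $-\epsilon$. So Lemma~\ref{lem:A} applies to its semigroup $\hat P_t$. Choose a continuous, compactly supported $H\ge\one_{I\times[-1/2,1/2]}$ with $\int H\le2$. For $F=\psi(x)\one_{[1/2,3/2]}(p)$ we get
\[
\int_0^T\!\!\int F\,P_tH\,\rmd x\,\rmd p\,\rmd t=\int_0^Te^{\epsilon t}\!\int H\,\hat P_tF\,\rmd x\,\rmd p\,\rmd t\le C\int\psi .
\]
Let $\psi$ tend to the Dirac mass at $\bar x$. As $P_tH$ is continuous, $\int_{1/2}^{3/2}\int_0^TP_tH(\bar x,p)\,\rmd t\,\rmd p\le C$. With \eqref{density} and the strong Markov property, this gives
\[
\E\Bigl[\one_G\int_0^T\one_{\{x_t\in I,\ |p_t|<1/2\}}\,\rmd t\Bigr]\le C .
\]
Lemma~\ref{lem:A} bounds the expected time in $I$ with $|p_t|\ge1/2$. So the expected time outside $I$ is at least $T/2-C$.
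\end{proof}

\begin{lemma}\label{lem:C}
Let $\epsilon=1$ and $\delta=\omega\ge\omega_0>0$. There are $t_0,c>0$, depending only on $\omega_0$, such that $\E\int_0^{t_0}\one_{\{x_t\notin I\}}\,\rmd t\ge c$ for every closed interval $I$ of length $1$ and every initial point in $I\times\R$.
\end{lemma}

\begin{proof}
Put $R=\max(T_0,\omega)$. If $T:=|p_0|\ge R$, the process $(x_{t/T},p_{t/T}/T)$ solves \eqref{reg} with coefficients $1/T$, $\omega/T^2$ and $a/T^3$. Lemma~\ref{lem:B} then gives $\E\int_0^1\one_{\{x_t\notin I\}}\,\rmd t\ge c$.

Otherwise, let $\tau$ be the first time at which $|p_t|=R$ or $\operatorname{dist}(x_t,I)=R$. Since $x_t+p_t-\omega t$ is a martingale, $\omega\,\E\tau\le3R+1$. So $\E\tau\le t_1:=4\max(T_0/\omega_0,1)$, and $\tau\le2t_1$ with probability at least $1/2$. If $|p_\tau|=R$, we apply the first case from time $\tau$. If not, the phase has already spent one unit of time outside $I$. Take $t_0=2t_1+1$.
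\end{proof}

\subsection{Arbitrary zero sets}

\begin{proposition}\label{prop:general}
For every $\omega_0>0$ there is $\theta>0$ such that the stationary law of \eqref{family} with $\epsilon=1$ and $\delta\ge\omega_0$ satisfies
\[
\mu(|p|<R)\le3\Bigl(\frac R{s\|f\|_{L^1}}\Bigr)^{\theta}\qquad\text{for all }R,s>0 .
\]
\end{proposition}

\begin{proof}
It suffices to prove the bound for \eqref{reg} with $a=s^2|f|^2+\eta$. Put $k_0=1/(s\|f\|_{L^1})$. By Lemma~\ref{lem:fisher}, there is $x_0$ with $\sup_p\rho(x_0,p)\le k_0$. Let $I=[x_0,x_0+1]$, and lift $\rho$ to $\R^2$.

We use a truncation argument of Stampacchia type. Fix $k>k_0$, and let $\beta$ be as in \eqref{renorm} and zero on $[0,k]$. Put
\[
h=\beta(\rho)\one_I(x),\qquad g=\bigl(\rho\beta'(\rho)-\beta(\rho)\bigr)\one_I(x)\ge0 .
\]
Since $h$ vanishes near $\partial I\times\R$, it is smooth on $\R^2$, and $L^*h\ge-g$.

Let $\psi\in C_c^\infty(\R)$ be a function of $x$ with $\one_I\le\psi\le1$. Then $P_t\psi$ has bounded derivatives, and $\int(1+|p|)h<\infty$. So we may integrate by parts, using a cutoff in $p$, to get
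\[
\frac{\rmd}{\rmd t}\int h\,P_t\psi=\int h\,LP_t\psi\ge-\int g .
\]
Letting $\psi\downarrow\one_I$, we obtain $\int h\,P_t\one_{\{x\notin I\}}\le t\int g$. Integration over $[0,t_0]$ and Lemma~\ref{lem:C} give $\int h\le M\int g$, where $M\ge1$ depends only on $\omega_0$.

Now let $\beta'\uparrow\one_{(k,\infty)}$. The function $F(k)=\int_{I\times\R}(\rho-k)_+$ then satisfies, for almost every $k>k_0$,
\[
F(k)\le Mk\operatorname{Leb}\{(x,p)\in I\times\R:\rho>k\}=-MkF'(k).
\]
As $F\le1$, it follows that $F(k)\le(k_0/k)^{1/M}$. The mass of $\{|p|<R\}$ is thus at most $2Rk+(k_0/k)^{1/M}$. If $Rk_0<1$, choose $k=\sqrt{k_0/R}$ to obtain the claim with $\theta=1/(2M)$. If $Rk_0\ge1$, the claim is trivial.
\end{proof}

\section{Transition to a positive top Lyapunov exponent}\label{sec4}

\subsection{Existence of the transition}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $\omega$ and $s$ be as in \eqref{scaling}. If $s^2\|f'\|_\infty^2\le1/7$, Lemma~\ref{lem:neg} gives $\Lambda(1,\omega,s)\le-c\,\E q$. This is negative, since the support of $\mu$ contains the cycle. The lower bound on $\sigma_-$ follows.

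For \eqref{asymp}, take any sequence of parameters with $s\to\infty$. Assume that either $\omega$ is bounded away from $0$ or $f$ has no multiple zero. We check the hypothesis of Lemma~\ref{lem:avg} for the rescaled system with parameters $(\epsilon,\delta,1)=(s^{-2/3},\omega s^{-4/3},1)$. By passing to subsequences, it is enough to consider three cases.
\begin{itemize}
\item If $\delta\ge1$, then \eqref{FK} gives $p\ge\delta/(2\epsilon)$ with probability at least $1-C\epsilon$.
\item If $\delta\le1$ and $f$ has no multiple zero, Proposition~\ref{prop:simple} applies.
\item If $\delta\le1$ and $\omega\ge\omega_0$, note that the rescaled velocity is $s^{-2/3}$ times the velocity of the system $(1,\omega,s)$. By Proposition~\ref{prop:general}, it lies in $(-R,R)$ with probability at most $C(Rs^{-1/3})^\theta$.
\end{itemize}
In each case $p^2/(1+\delta)\to\infty$ in probability. Hence $\Lambda(\epsilon,\delta,1)\to\bar\Lambda(0,\kappa)=\gamma_0\kappa^{1/3}$. By \eqref{scaling}, this is \eqref{asymp} with the stated uniformity. In particular, $\sigma_+<\infty$. The remaining assertions follow from the definition of $\sigma_\pm$.
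\end{proof}

\subsection{The critical noise for strong dissipation}

As $\alpha\to\infty$ we have $\omega\to0$, and the zeros of $f$ become rest points. For large $s$, a simple zero repels, while a multiple zero traps trajectories in a region where tangent vectors contract.

\begin{proof}[Proof of Theorem~\ref{thm3}]
The first statement follows from the uniformity in \eqref{asymp}. For the second, let $f$ be analytic with a zero of order $k\ge2$ at $x=0$. Fix any $s$ so large that $\Psi(q(x_*))>0$ at each of the finitely many simple zeros $x_*$. It suffices to show that $\Lambda(1,\omega,s)<0$ for all small $\omega$. Constants may depend on $f$ and $s$.

Let $D$ be a union of small open intervals around the multiple zeros, on which $a\le q\le1/7$. Put $m_\omega=\E[q\one_D(x)]>0$. By Lemma~\ref{lem:neg}, $\Lambda\le-c\,m_\omega+C\mu(x\notin D)$. So we have to prove that
\begin{equation}\label{goal}
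\mu(x\notin D)=o(m_\omega)\qquad\text{as }\omega\to0 .
\end{equation}
Let $\mathcal R=\{(x,0):f(x)=0\}$.

\emph{Step 1: $\mu(K)=o(m_\omega)$ for every compact set $K$ disjoint from $\mathcal R$.}
Consider first the equation with $\omega=0$. Then $u=x+p$ is a martingale. Choose $u_0$ so small that the closure of
\[
\mathcal C=\{0<u<u_0,\ |p|<u/2\}
\]
lies in $(D\times\R)\setminus K$. On $\mathcal C$ we have $x\asymp u$ and $a\asymp u^{2k}$, and therefore
\[
Lu^{1/2}\le-c\,u^{2k-3/2},\qquad L(p/u)^4\le-4(p/u)^4+C(p/u)^2u^{2k-2}\le Cu^{4k-4}.
\]
Since $4k-4>2k-3/2$, the function $V=(u/u_0)^{1/2}+(2p/u)^4$ satisfies $LV\le0$ on $\mathcal C$ if $u_0$ is small. We have $V\ge1$ on $\partial\mathcal C$ away from the origin, and the origin, being fixed by the flow, is never reached. So a trajectory starting in $\mathcal C\cap\{V<1/2\}$ stays in $\mathcal C$ forever with probability at least $1/2$.

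On this event the martingale $u_t$ converges, so $\int_0^\infty a\,\rmd t<\infty$ and $u_t\to0$. Now $\log(u_t/u_{t=0})=M_t-\frac12\langle M\rangle_t$ for a local martingale with $\rmd\langle M\rangle=a\,u^{-2}\rmd t\le Cq\,\rmd t$. Hence $\int_0^\infty q(x_t)\,\rmd t=\infty$ almost surely on this event.

From any point outside $\mathcal R$, the open set $\mathcal C\cap\{V<1/2\}$ is reached at time $1$ with positive probability. Indeed, the uncontrolled motion enters $\{f\ne0\}$ at once. After that, every $C^2$ path $x(t)$ that solves $\ddot x=-\dot x$ near its crossings of the zeros of $f$ is a controlled trajectory, and the support theorem applies.

Let $\tau_K$ be the first integer time $n\ge1$ with $(x_n,p_n)\in K$. For $\omega\ge0$ and an initial point $\xi$, put
\[
G(\xi,\omega)=\E_\xi\int_0^{\tau_K}(q\one_D)(x_t)\,\rmd t .
\]
We have shown that $G=\infty$ on $K\times\{0\}$. Since $K$ is closed and $D$ is open, $G$ is lower semicontinuous. Thus $\inf_KG(\cdot,\omega)\to\infty$ as $\omega\to0$. Decomposing the stationary process according to its last visit to $K$ at an integer time, as in Kac's lemma, gives $m_\omega\ge\int_KG(\xi,\omega)\,\mu(\rmd\xi)$. This completes Step~1.

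\emph{Step 2: simple zeros.}
Let $x_*$ be a simple zero and $v=(x-x_*,p)$. We claim that, for a small fixed $r$ and all small $\omega$,
\begin{equation}\label{annulus}
\mu(|v|\le r)\le C\mu(r\le|v|\le2r).
\end{equation}
Let $L_*$ be the generator of \eqref{linear} with $\epsilon=1$ and $q=q(x_*)$, and let $\lambda_*=\Psi(q(x_*))>0$. We use a logarithmic Lyapunov function, in the manner of \cite{BS}. Let $\bar P_t$ be the semigroup of $\cA_{1,q(x_*)}$, and put $U=\int_0^T(1-t/T)\bar P_tQ_{1,q(x_*)}\,\rmd t$. By unique ergodicity, for large $T$ the function $\Phi=\log|v|+U(\arg v)$ satisfies
\[
L_*\Phi=\frac1T\int_0^T\bar P_tQ_{1,q(x_*)}\,\rmd t\ge\frac{\lambda_*}2 .
\]
Thus $L\Phi\ge\lambda_*/2-C|v|-C\omega/|v|\ge\lambda_*/4$ on $\{A\omega\le|v|\le r\}$, for suitable $A$ and $r$. Cut $\Phi$ off to the constant $\log\omega$ across $\{A\omega/2\le|v|\le A\omega\}$, and to $0$ across $\{r\le|v|\le2r\}$. In both zones, $L\Phi$ is bounded uniformly in $\omega$. Since $\E L\Phi=0$,
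\[
\mu(|v|\le r)\le C\mu(|v|\le A\omega)+C\mu(r\le|v|\le2r).
\]

Suppose that \eqref{annulus} fails. Then, along a sequence $\omega\to0$, the laws of $v/\omega$ conditioned on $|v|\le r$ have a nonzero vague limit. By (S), its normalization is a stationary law of
\[
\rmd v_1=v_2\,\rmd t,\qquad\rmd v_2=(1-v_2)\,\rmd t+\sqrt{q(x_*)}\,v_1\,\rmd B_t .
\]
It is not a Dirac mass, because the drift never vanishes. Start two solutions independently from this law and drive them by the same noise. Their difference is tight and solves \eqref{linear}. But it is nonzero with positive probability, and it then tends to infinity, since $\lambda_*>0$. This contradiction proves \eqref{annulus}.

\emph{Step 3: conclusion.}
By \eqref{FK} and the choice of $D$, for $\omega\le1$ and $R\ge2$,
\[
\mu(|p|>R)\le CR^{-2}\bigl(m_\omega+\mu(x\notin D)\bigr).
\]
By Steps 1 and 2, $\mu(x\notin D,\ |p|\le R)=o(m_\omega)$ for each $R$. So $\limsup_{\omega\to0}\mu(x\notin D)/m_\omega\le CR^{-2}$ for all large $R$, which gives \eqref{goal}.
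\end{proof}

\section{The number of sign changes}\label{sec5}

In this section $\epsilon=1$, $\delta=\omega$ and $\zeta=s^2$.

\subsection{Dependence of the stationary law on the noise strength}

Lemma~\ref{lem:avg} shows that $\Lambda\to\Psi(\kappa\zeta)$ as $\omega\to\infty$. To count zeros, we also need convergence of the derivatives. We obtain it from a bound on the inverse of $\cL^*$ that is uniform in large $\omega$.

Fix a compact interval $J\subset(0,\infty)$ and let $\zeta\in J$. We use the rescaled amplitude $y=p-\omega$, so that
\[
X_0=(\omega+y)\partial_x-y\,\partial_y+B_1(\phi)\partial_\phi,\qquad X_i=f_i\,\partial_y+f_i'Z .
\]
Integrals and adjoints refer to $\rmd x\,\rmd y\,\rmd\phi$. All these fields have bounded divergences that do not depend on $\omega$. Let $w=(1+y^2)^k$, with $k\ge1$ chosen below, and define
\[
\cH=L^2(w),\qquad\cV=\{h\in\cH:X_1h,\dots,X_mh\in\cH\},\qquad\cW=\{h\in\cV:X_0h\in\cV'\},
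\]
with their natural norms. The pairing $\langle\cdot,\cdot\rangle$ of $\cV'$ with $\cV$ extends the inner product of $\cH$. The elements of $\cV'$ are the distributions $g_0+\sum_{i\ge1}X_ig_i$ with $g_j\in\cH$, and the infimum of $\sum\|g_j\|_\cH$ is an equivalent norm. By a cutoff in $y$ and Friedrichs' commutator lemma, $C_c^\infty$ is dense in $\cV$ and in $\cW$. Since $1/w\in\cV$, the total mass $\int F=\langle F,1/w\rangle$ is continuous on $\cV'$, and $\cH\subset L^1$.

\begin{lemma}\label{lem:energy}
There are $k,R,\tau_0,C>0$, independent of $\omega$ and of $\zeta\in J$, such that for $h\in C_c^\infty$, $\tau\in[0,\tau_0]$, $F=(\tau-\cL^*)h$ and small $\theta>0$,
\begin{align}
\|h\|_\cV&\le C\|F\|_{\cV'}+C\|h\one_{\{|y|\le R\}}\|_\cH,\label{E1}\\
\|h\one_{\{|\phi-\pi/2|\le\theta\}}\|_\cH^2&\le C\theta\bigl(\|h\|_\cV^2+\|F\|_{\cV'}^2\bigr).\label{E2}
\end{align}
For $\tau=\tau_0$ we also have $\|h\|_\cV^2\le C\langle F,h\rangle$.
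\end{lemma}

\begin{proof}
For smooth $\psi(\phi)$, integration by parts gives
\[
\langle F,\psi h\rangle=\int h^2\Bigl(\tau\psi w+\tfrac12\psi w\operatorname{div}X_0-\tfrac12X_0(\psi w)\Bigr)+\frac\zeta2\sum_{i\geq1}\int(X_ih+h\operatorname{div}X_i)\,X_i(\psi wh).
\]
The right side does not contain $\omega$. Note that $-X_0w=2ky^2w/(1+y^2)$ and $X_iw=2kyf_iw/(1+y^2)$. With $\psi=1$ we get
\[
\langle F,h\rangle\ge c\sum_{i\geq1}\|X_ih\|_\cH^2+(\tau+k-C_0)\|h\|_\cH^2-C_k\int\frac{h^2w}{1+y^2},
\]
where $C_0$ does not depend on $k$. Fix $k\ge C_0+2$, and put $R^2=\tau_0=C_k$. This gives \eqref{E1} and the last assertion.

For \eqref{E2}, let $\chi\ge0$ be a smooth bump function equal to $1$ on $[-1,1]$. Choose a periodic $\psi$ of mean zero with $\psi'=\theta^{-1}\chi((\phi-\pi/2)/\theta)-\text{const}$. Then $\psi$ and $Z\psi$ are bounded uniformly in $\theta$, so $\|\psi h\|_\cV\le C\|h\|_\cV$. Since $B_1(\pi/2)=-1$, we have $-X_0\psi\ge(2\theta)^{-1}\one_{\{|\phi-\pi/2|\le\theta\}}-C$. All other terms in the identity are bounded by $C(\|h\|_\cV^2+\|F\|_{\cV'}^2)$.
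\end{proof}

\begin{proposition}\label{prop:inverse}
There are $\omega_1$ and $C$ such that, for all $\omega\ge\omega_1$, $\zeta\in J$, $\tau\in[0,\tau_0]$ and $h\in\cW$,
\begin{equation}\label{inverse}
\|h\|_\cV\le C\Bigl(\|(\tau-\cL^*)h\|_{\cV'}+\Bigl|\int h\Bigr|\Bigr).
\end{equation}
If $f$ is real analytic, then \eqref{inverse} holds for every $\omega>0$, with $C$ depending on $\omega$.
\end{proposition}

\begin{proof}
Suppose that the first statement is false. Then there are $\omega_n\to\infty$, $\zeta_n\to\zeta$, $\tau_n\to\tau$ and $h_n\in C_c^\infty$ with
\[
\|h_n\|_\cV=1,\qquad\|(\tau_n-\cL_n^*)h_n\|_{\cV'}\to0,\qquad\int h_n\to0 .
\]
We may assume that $h_n$ converges weakly in $\cH$ to some $h$.

\emph{Step 1: $h=0$.}
Dividing the equation by $\omega_n$ shows that $\partial_xh=0$. Testing it against functions of $(y,\phi)$ then gives $\bar\cL^*h=\tau h$, where
\[
\bar\cL=-y\,\partial_y+\tfrac\zeta2\|f\|_{L^2}^2\,\partial_y^2+\cA_{1,\kappa\zeta}.
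\]
There is no mixed term, because $\int f\cdot f'=0$. By (U), $\bar\cL$ has only one stationary law. Since $\int h=0$, (S) gives $h=0$.

\emph{Step 2: local strong convergence.}
Let $\chi(y,\phi)$ be smooth with compact support in $\{\phi\neq\pi/2\}$, and regard $u_n=\chi h_n$ as a function of $(x,y,z)\in\mathbb S^1\times\R^2$. We show that $u_n\to0$ in $L^2$.

The equation shows that $X_0h_n$ is bounded in $\cV'$. Multiplying by $\chi\,\omega_n/(\omega_n+y)$, we obtain
\begin{equation}\label{transport}
\omega_n\partial_xu_n=Y_nu_n+g_{0,n}+\sum_{i\geq1}X_ig_{i,n}.
\end{equation}
Here $u_n$, $X_iu_n$ and the $g_{j,n}$ are bounded in $L^2$, and $Y_n$ is a real vector field in $(y,z)$ whose coefficients are bounded in $C_c^\infty$.

Let $\Pi$ be a Fourier multiplier in $(y,z)$ with a smooth symbol of order zero. It commutes with $X_i=f_i(x)\partial_y+f_i'(x)\partial_z$. The operators $[\Pi,Y_n]$ and $Y_n+Y_n^*$ are bounded on $L^2(\R^2)$, uniformly in $n$. Apply $\Pi$ to \eqref{transport} and pair with $\Pi u_n(x,\cdot)$. This gives
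\begin{equation}\label{flat}
\int_0^1\Bigl|\frac{\rmd}{\rmd x}\|\Pi u_n(x,\cdot)\|^2_{L^2(\R^2)}\Bigr|\,\rmd x\le\frac{C_\Pi}{\omega_n}.
\end{equation}

For $\xi\in\R^2\setminus\{0\}$ we have $\int_0^1|\xi_1f+\xi_2f'|^2=\xi_1^2\|f\|_{L^2}^2+\xi_2^2\kappa>0$. So $\R^2\setminus\{0\}$ is covered by finitely many open cones $\Gamma_j$, $j\geq1$, each with an interval $I_j$ such that
\[
|\xi_1f(x)+\xi_2f'(x)|\ge c|\xi|\qquad\text{for }\xi\in\Gamma_j,\ x\in I_j .
\]
Given $N$, write the identity as $\Pi_0+\sum_{j\ge1}\Pi_j$, with smooth symbols of order zero taking values in $[0,1]$. Choose them so that the symbol of $\Pi_0$ has compact support and that of $\Pi_j$ is supported in $\Gamma_j\cap\{|\xi|\ge N\}$. The bound on the $X_iu_n$ gives $\int_{I_j}\|\Pi_ju_n(x,\cdot)\|^2\,\rmd x\le CN^{-2}$. By \eqref{flat}, it follows that $\limsup_n\|\Pi_ju_n\|_{L^2}\le C/N$ for $j\geq1$, with $C$ independent of $N$.

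By \eqref{transport}, $\Pi_0u_n$ is bounded in $H^1(\mathbb S^1\times\R^2)$. It tends weakly to $0$, and hence strongly in $L^2$ on the support of $\chi$. Letting $N\to\infty$, we conclude that $u_n\to0$.

\emph{Step 3: conclusion.}
Step 2 and \eqref{E2} give $h_n\one_{\{|y|\le R\}}\to0$ in $\cH$. Then \eqref{E1} contradicts $\|h_n\|_\cV=1$.

Now let $f$ be analytic and $\omega$ fixed. The rank of a Lie algebra of analytic vector fields is constant along its orbits \cite{Nagano}. By the proof of Lemma~\ref{lem:FK}, every orbit meets the open set where $X_0,\dots,X_m$ generate full rank. So the rank is full everywhere. H\"ormander's estimate \cite[Section 3]{Hor} states that then $\|u\|_{H^\eta}\le C(\|u\|_\cV+\|X_0u\|_{\cV'})$ for smooth $u$ supported in a fixed compact set, with some $\eta>0$. A sequence $h_n$ as above is therefore precompact in $L^2_{\rm loc}$. Its limit satisfies $\cL^*h=\tau h$ and $\int h=0$, so it vanishes by (S) and Lemma~\ref{lem:FK}. Again \eqref{E1} gives a contradiction.
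\end{proof}

\subsection{Uniqueness for weak dissipation}

\begin{proof}[Proof of Theorem~\ref{thm2}(i) and (ii)]
Suppose that \eqref{inverse} holds. Let $\cW_0$ and $\cV_0'$ be the subspaces of total mass zero. By density, $\int(\tau-\cL^*)h=\tau\int h$ on $\cW$. The operator $\tau_0-\cL^*$ is coercive on $C_c^\infty$ by Lemma~\ref{lem:energy}, so Lions' version of the Lax--Milgram theorem \cite{Lions} shows that it maps $\cW$ onto $\cV'$. Hence it maps $\cW_0$ onto $\cV_0'$. The right side of \eqref{inverse} also controls $\|X_0h\|_{\cV'}$. By the method of continuity in $\tau$, the operator $\cL^*:\cW_0\to\cV_0'$ is invertible. Its inverse $R_\zeta:\cV_0'\to\cV$ is bounded by the constant in \eqref{inverse}.

Choose $\rho_0(y,\phi)\in C_c^\infty$ with $\int\rho_0=1$. Then $\cL^*\rho_0$ does not depend on $\omega$. The function $\rho_\zeta=\rho_0-R_\zeta\cL^*\rho_0$ has mass $1$ and solves $\cL^*\rho_\zeta=0$. By (S) and Lemma~\ref{lem:FK}, it is the density of $\nu$. The operator $S=\partial_\zeta\cL^*=\frac12\sum_{i\geq1}(X_i^*)^2$ is bounded from $\cV$ to $\cV_0'$, and for small $t$,
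\[
\rho_{\zeta+t}=(1+tR_\zeta S)^{-1}\rho_\zeta .
\]
By the Neumann series and \eqref{FK}, $\Lambda$ is real analytic in $\zeta\in J$. Its derivatives are bounded in terms of $f$, $J$ and the constant in \eqref{inverse}. For analytic $f$, this holds for every $\omega$ and $J$. The zeros of $\lambda_1$ lie in $[\sigma_-,\sigma_+]$, and (ii) follows.

For (i), use Theorem~\ref{thm1} to choose $J=[\zeta_1,\zeta_2]$, with $1/(c_0\kappa)$ in its interior, such that for all $\omega\ge1$ we have $\Lambda<0$ for $\zeta\le\zeta_1$ and $\Lambda>0$ for $\zeta\ge\zeta_2$. For $\zeta\in J$, \eqref{FK} gives $\E(p-\omega)^2\le C$. So Lemma~\ref{lem:avg} shows that
\begin{equation}\label{limit}
\Lambda(1,\omega,\sqrt\zeta)\to\Psi(\kappa\zeta)\qquad\text{as }\omega\to\infty,
\end{equation}
uniformly on $J$. The second derivatives in $\zeta$ are bounded uniformly in $\omega\ge\omega_1$, so the convergence holds in $C^1(J)$. By \eqref{Psi}, for large $\omega$ there is exactly one zero in $J$. The derivative there is positive, and the zero tends to $1/(c_0\kappa)$. Since $\zeta=b^2\sigma^2/\alpha^3$ and $\omega=1/\alpha$, this is (i).
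\end{proof}

\begin{remark}
Lin and Young \cite{LY} observed numerically that $\lambda_1(k\alpha,kb,\sqrt k\sigma)\approx k\lambda_1(\alpha,b,\sigma)$. By \eqref{scaling}, this says that $\Lambda(1,\omega,s)$ depends only weakly on $\omega$. The limits \eqref{limit} and \eqref{asymp} confirm it for their model, for weak dissipation and for strong noise respectively.
\end{remark}

\subsection{Arbitrarily many transitions}

\begin{proof}[Proof of Theorem~\ref{thm2}(iii)]
Let $g$ be a positive trigonometric polynomial. For $\omega\le1$, put $n=\lceil\omega^{-2}\rceil$ and
\[
f(x)=\frac{g(x)\,(2+\sin2\pi nx)}{\sqrt2\,\pi n},\qquad\text{so that}\qquad f'^2=g^2+g^2\cos4\pi nx+O(1/n).
\]
We claim that, for every fixed $\zeta>0$,
\begin{equation}\label{slow}
\Lambda(1,\omega,\sqrt\zeta)\to\int_0^1\Psi(\zeta g(x)^2)\,\rmd x\qquad\text{as }\omega\to0 .
\end{equation}
By \eqref{FK}, $\E|p-\omega|=O(1/n)$. For smooth $H(x,\phi)$, the identity $\E\cL(n^{-1}g^2H\sin4\pi nx)=0$ gives $\E[p\,g^2H\cos4\pi nx]=O(1/n)$. Hence
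\begin{equation}\label{osc}
\E[(f'^2-g^2)H]=O(1/(n\omega))\to0 .
\end{equation}
In the same way, $\E[pU'(x)]=0$ gives $\E U'(x)\to0$ for smooth periodic $U$. So any limit point $\bar\nu$ of the laws of $(x,\phi)$ has a uniform $x$-marginal.

For smooth $U(x,\phi)$ we have $\E[p\,\partial_xU+\cA_{1,\zeta f'^2}U]=0$. Since $\E|p|\to0$, \eqref{osc} yields $\int\cA_{1,\zeta g(x)^2}U\,\rmd\bar\nu=0$. By (S), the conditional law of $\phi$ given $x$ is, for almost every $x$, the stationary law of $\cA_{1,\zeta g(x)^2}$. Now \eqref{slow} follows from \eqref{FK} and \eqref{osc}.

It remains to choose $g$. For $M>4$, let $h$ be a step function that takes the value $M^j$ on an interval of length $A^{-1}M^{-2j/3}$, for $j=1,\dots,N$. Here $A=\sum_jM^{-2j/3}$. Let $r\in\{1/(2c_0),2/c_0\}$ and $1\le i\le N$. By \eqref{Psibound},
\[
AM^{2i/3}\int_0^1\Psi(rM^{-i}h)\,\rmd x=\sum_{j=1}^NM^{-2(j-i)/3}\,\Psi(rM^{j-i})=\Psi(r)+O(M^{-1/3}).
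\]
For large $M$, \eqref{Psi} shows that $\zeta\mapsto\int\Psi(\zeta h)$ has alternating strict signs at the $2N$ points $rM^{-i}$. These signs persist if we replace $h$ by $g^2$, where $g$ is a Fej\'er mean of $\sqrt h$ of sufficiently high order. By \eqref{slow}, $\Lambda$ has the same signs at these points for all small $\omega$, that is, for all large $\alpha$.
\end{proof}

\section{Summary and open questions}\label{sec6}

For every smooth nonconstant coupling, the top Lyapunov exponent of \eqref{model} is negative for weak noise and positive for strong noise. When the phase turns quickly, the coupling enters to leading order only through $\kappa$. This gives the large-noise asymptotics and, for weak dissipation, a single transition. When the phase turns slowly, different parts of the cycle can become unstable at different noise levels, and many transitions can occur.

For $f(\vartheta)=\sin2\pi\vartheta$, it remains open whether the finite number of sign changes equals one for every $\alpha$. By Theorem~\ref{thm2}(iii), a proof would have to use more than analyticity and the absence of multiple zeros. It is also open whether $\alpha_0$ in Theorem~\ref{thm2}(i) can be chosen independently of $f$.

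\end{document}
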